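# A short proof of convergence to translating solutions for Gauss curvature flows with Neumann and oblique boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnürer and Schwetlick proved that the non-parametric logarithmic Gauss curvature flow with a Neumann boundary condition exists for all time and converges to a translating solution. We give a short proof that uses, as outside input, only the standard theory of uniformly parabolic equations. The main step is a new Hessian estimate, obtained by maximizing $D^2u(X,X)$, times a weight, over $2n$ fixed vector fields $X$. The same proof covers every oblique boundary vector field, whereas the original proof needs the field to be $C^1$-close to the normal.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a smooth bounded convex domain whose boundary has positive principal curvatures, and let $\nu$ be its inner unit normal. A function is *strictly convex* if its Hessian is positive definite on $\overline\Omega$. Let $f\in C^\infty(\overline\Omega\times\mathbb R^n)$ be positive, let $\varphi\in C^\infty(\partial\Omega)$, and let $\beta$ be a smooth vector field on $\partial\Omega$ with $\beta\cdot\nu>0$. We study

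$$
\begin{cases}
u_t=\log\det D^2u-\log f(x,Du)&\text{in }\Omega,\\
D_\beta u=\varphi&\text{on }\partial\Omega,\\
u(\cdot,0)=u_0.
\end{cases}\tag{1}
$$

The logarithmic Gauss curvature flow is the case $f(x,p)=(1+|p|^2)^{(n+2)/2}$.

**Theorem.** *Let $u_0\in C^\infty(\overline\Omega)$ be strictly convex, with $D_\beta u_0=\varphi$ on $\partial\Omega$.*

*(a) Problem (1) has a strictly convex solution $u\in C^\infty(\overline\Omega\times(0,\infty))$, and $u(\cdot,t)\to u_0$ in $C^2(\overline\Omega)$ as $t\to0$.*

*(b) There are $s\in\mathbb R$, $\delta>0$ and a strictly convex $u_\infty\in C^\infty(\overline\Omega)$ such that, for every $k$,*

$$\|u(\cdot,t)-u_\infty-st\|_{C^k(\overline\Omega)}\le C_ke^{-\delta t}\qquad(t\ge1).$$

*(c) The function $u_\infty+st$ is a translating solution, that is,*

$$\det D^2u_\infty=e^sf(x,Du_\infty)\ \text{ in }\Omega,\qquad D_\beta u_\infty=\varphi\ \text{ on }\partial\Omega.\tag{2}$$

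*Among smooth strictly convex solutions of (2), $s$ is unique and $u_\infty$ is unique up to a constant.*

### Previous results

For $\beta=\nu$, and without the exponential rate, this is the main theorem of Schnürer and Schwetlick [12, Theorem 1.1], together with their elliptic Theorem 1.2. Their proof also allows $\|\beta-\nu\|_{C^1}$ to be small. It bounds the gradient by an iterative "ice-cream cone" argument and then solves (2) by approximation. It solves a second Monge–Ampère problem to construct a barrier. Finally it adapts the Hessian estimates of Lions–Trudinger–Urbas [9], Urbas [14] and Schnürer–Smoczyk [13].

Some of these steps have since been simplified or generalized:

- Jian and Tu [5, §4] give a short proof of the gradient bound.
- Jiang, Trudinger and Xiang [4] obtain the barrier for the elliptic Neumann problem by perturbing a supersolution.
- Huang and Ye [3] deduce convergence from a priori estimates in a general setting.
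- Chen, Ma and Zhang [2] extend the Neumann theorem to Hessian quotients when $f=f(x)$. This restriction excludes the Gauss curvature flow.

The hard step has remained the Hessian estimate. The method of [9], also used in [4, 12], maximizes a weighted quantity $u_{\xi\xi}-\chi$, where $\chi$ is a gradient-dependent correction term. For general $f$, it needs this quantity to be nearly equal to the largest eigenvalue of $D^2u$. Its third derivative terms leave errors that are absorbed by means of a further small parameter. The oblique version in [12] needs several more auxiliary functions and the smallness of $\beta-\nu$.

Other results on the oblique Monge–Ampère problem for $n\ge3$ assume a structure condition on the boundary data [7] or tangential quadratic growth of the solution [5]. Some hypothesis is necessary [15]; see the remark at the end of Section 4.

### What is new

1. **A simpler Hessian estimate** (Lemma 4 and Proposition 5). It has no correction term and no maximization over a sphere of directions. The third derivative terms are removed by completing one square.
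2. **No auxiliary elliptic problem is solved.** All barriers are explicit, and the solvability of (2) comes out of the flow.
3. **The closeness assumption on $\beta$ disappears.** To my knowledge, the theorem is new for general oblique $\beta$ when $n\ge3$.

The other steps are short versions of known arguments. They are credited and proved below.

## 2. Standard facts and notation

Write $H^{k+\gamma}$ for the parabolic Hölder space $C^{k+\gamma,(k+\gamma)/2}(\overline\Omega\times[0,T])$, where $0<\gamma<1$. A *solution on $[0,T]$* is a function $u\in H^{2+1/4}$ that is strictly convex at each time and satisfies (1). In particular, it attains its initial value in $C^2(\overline\Omega)$.

We use the following textbook facts, on which [12] also relies. In (P1) and (P2), $\mathcal P=a^{ij}\partial_{ij}+b^i\partial_i-\partial_t$ is uniformly parabolic with bounded coefficients on $\overline\Omega\times[0,T]$.

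**(P1) Maximum principles** [8, Ch. II]. If $\mathcal Pz\ge0$, then $z$ attains its maximum on the parabolic boundary. If moreover $D_\beta z=0$ on $\partial\Omega$ and the maximum is attained at a time $t_0>0$, then $z$ is constant for $t\le t_0$.

**(P2) Schauder theory** [6, Ch. IV]. If the coefficients lie in $H^\gamma$, then $\mathcal P$ is an isomorphism from

$$E^\gamma=\{z\in H^{2+\gamma}: z(\cdot,0)=0,\ D_\beta z=0\text{ on }\partial\Omega\}$$

onto $H^\gamma$. If the coefficients are smooth, $\mathcal Pz=0$ and $D_\beta z=0$ on $\partial\Omega$, then $\|z\|_{C^k(\overline\Omega\times[T/2,T])}\le C_k\sup|z|$. Here $C_k$ depends only on $k,T,\Omega,\beta$, the parabolicity constants, and bounds for the coefficients and their derivatives.

**(P3) Regularity once the Hessian is bounded** [8, Ch. XIV]. A solution on $[0,T]$ is smooth on $\overline\Omega\times(0,T]$. Suppose that

$$|u|+|u_t|+|Du|\le K,\qquad K^{-1}I\le D^2u\le KI.$$

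Then $\|u\|_{C^k(\overline\Omega\times[T/2,T])}$ is bounded in terms of $k,K,T,\Omega,\beta,\varphi,f$. This is the Evans–Krylov estimate for concave uniformly parabolic equations with an oblique boundary condition, followed by Schauder estimates.

### Notation

Extend $\beta$ smoothly to $\overline\Omega$. Fix a uniformly convex defining function for $\Omega$, that is, $\rho\in C^\infty(\overline\Omega)$ with $\rho=0$ on $\partial\Omega$ and $D^2\rho\ge2I$. Such a function exists because the principal curvatures are positive. It satisfies $\rho<0$ in $\Omega$ and $D_\beta\rho<0$ on $\partial\Omega$. Fix also a point $o\in\Omega$.

In Sections 3 and 4, $u$ is a solution on $[0,T]$. The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $\Omega,\beta,\varphi,f,u_0$, and **never on $T$**. Subscripts denote derivatives, and repeated indices are summed. Put $g=\log f$ and $(u^{ij})=(D^2u)^{-1}$, and set

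$$\Lambda=\Delta u,\qquad \Theta=\operatorname{tr}(u^{ij}),\qquad L=u^{ij}\partial_{ij}-g_{p_i}(x,Du)\,\partial_i-\partial_t .$$

The product rule for $L$ is $L(yz)=yLz+zLy+2u^{ij}y_iz_j$.

## 3. Preliminary bounds

**Lemma 1.** *We have $|u_t|+|Du|\le C$ and $c\le\det D^2u\le C$.*

*Proof.* Differentiating (1) in $t$ gives $Lu_t=0$ and $D_\beta u_t=0$. By (P1), $|u_t|\le\max|u_t(\cdot,0)|\le C$.

The argument for the gradient is that of [5, §4]. Fix $t$. The convex function $u$ attains its maximum at some $y\in\partial\Omega$. There $Du$ is normal to the boundary, so $|Du(y)|=|\varphi|/(\beta\cdot\nu)\le C$. Since $u$ lies above its tangent plane at $y$, we get $\operatorname{osc}_\Omega u\le C$.

By obliqueness and compactness, there are $\sigma,r>0$ such that $x+\sigma\beta(x)+re\in\Omega$ for all $x\in\partial\Omega$ and all unit vectors $e$. Convexity gives

$$C\ge u(x+\sigma\beta+re)-u(x)\ge\sigma\varphi(x)+r\,Du(x)\cdot e .$$

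Thus $|Du|\le C$ on $\partial\Omega$. The same bound holds in $\Omega$, because $D_eu$ increases along lines in the direction $e$.

Finally, $\det D^2u=e^{u_t}f(x,Du)$. ∎

By the arithmetic–geometric mean inequality, $\Lambda\ge c$ and $\Theta\ge c$. Bounded terms can therefore be absorbed into $O(\Lambda)$ or $O(\Theta)$. In particular, $L\eta=O(\Theta)$ for every fixed smooth function $\eta(x)$. Differentiating the equation once and twice in space gives

$$Lu_k=g_{x_k}=O(1),\qquad Lu_{kl}=u^{ia}u^{jb}u_{ijk}u_{abl}+O(\Lambda^2).\tag{3}$$

The next lemma is the barrier argument of [9, 13], with a single global barrier. We use the function

$$h=\beta\cdot D(u-u_0),$$

which vanishes on $\partial\Omega$ and at $t=0$.

**Lemma 2.** *On $\partial\Omega$ we have $|D^2u\,\beta|\le C$.*

*Proof.* By (3), the product rule and $u^{ij}u_{jk}=\delta^i_k$,

$$Lh=\beta^kLu_k+u_kL\beta^k+2\operatorname{div}\beta-L(\beta\cdot Du_0)=O(\Theta).$$

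Also $L\rho\ge2\Theta-C_0|D\rho|$ for a constant $C_0$. We claim that, for a large constant $\mu$,

$$L\rho+\mu\,u^{ij}\rho_i\rho_j\ge\Theta .$$

This is clear where $\Theta\ge C_0|D\rho|$. At all other points, $|D\rho|\ge c$ and $\Theta\le C$. There the eigenvalues of $(u^{ij})$ are bounded above and have product at least $c$, so they are bounded below. Hence $u^{ij}\rho_i\rho_j\ge c$ at those points, and the claim follows.

The function $b=e^{\mu\rho}-1\le0$ therefore satisfies $Lb\ge\mu e^{\mu\rho}\Theta\ge c\Theta$. For large $A$ we have $L(Ab\pm h)\ge0$, and $Ab\pm h\le0$ on the parabolic boundary. By (P1), $|h|\le-Ab$. Both sides vanish on $\partial\Omega$, so $|Dh|\le C$ there. Since $Dh=D^2u\,\beta+O(1)$, the lemma follows. ∎

We next construct a weight. Weights of this kind go back to [9], and the perturbation by $\rho$ is as in [4]. Here the initial value can play the role of the supersolution in [4].

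**Lemma 3.** *There is a function $\Phi$, continuous on $\overline\Omega\times[0,T]$ and smooth for $t>0$, such that*

$$|\Phi|\le C,\qquad L\Phi\ge\Lambda+\Theta-C,\qquad D_\beta\Phi\ge1\ \text{ on }\partial\Omega .$$

*Proof.* Fix $\varepsilon>0$ so small that $u_0-\varepsilon\rho$ is strictly convex, and put

$$\Psi=u_0-\varepsilon\rho-u+u(o,t).$$

By Lemma 1 and $u^{ij}u_{ij}=n$, we have $|\Psi|\le C$ and $L\Psi\ge c\Theta-C$. On $\partial\Omega$ we have $D_\beta\Psi=-\varepsilon D_\beta\rho\ge c$.

By (3), $L|Du|^2=2\Lambda+O(1)$. By Lemma 2, $D_\beta|Du|^2=2Du\cdot D^2u\,\beta=O(1)$ on $\partial\Omega$. So $\Phi=|Du|^2+B\Psi$ has the required properties for a large constant $B$. ∎

## 4. The Hessian estimate

For a smooth vector field $X=X(x)$ on $\overline\Omega$, write $u_{XX}=u_{kl}X^kX^l$.

The boundary condition controls $D_\beta(u_{XX})$ when $X$ is tangential. In the interior, the next lemma shows that $u_{XX}$ only has to be *comparable* to $\Delta u$. The field $X$ need not be constant, and it need not be close to an eigenvector. For constant $X$ the lemma is the affine-invariant form of Pogorelov's computation [11], which is analogous to the Aubin–Yau inequality in Kähler geometry.

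**Lemma 4.** *Let $w=u_{XX}$. At points where $w>0$ and $t>0$,*

$$L\log w\ge-C_X\,\frac{\Lambda}{w}\,(\Lambda+\Theta),$$

*where $C_X$ depends only on the data and on $\|X\|_{C^2}$.*

*Proof.* For a matrix $Q$, not necessarily symmetric, put $\|Q\|^2=u^{ij}u^{lm}Q_{il}Q_{jm}$. Define matrices $P$ and $Q$ by

$$P_{il}=u_{ilk}X^k,\qquad Q_{il}=P_{il}+2u_{lk}X^k_i .$$

By (3) and the product rule,

$$
\begin{aligned}
Lw&=X^kX^lLu_{kl}+2u^{ij}u_{kli}(X^kX^l)_j+u_{kl}L(X^kX^l)\\
&=\|P\|^2+4u^{ij}P_{il}X^l_j+O(\Lambda^2+\Lambda\Theta).
\end{aligned}
$$

On the other hand,

$$\|Q\|^2=\|P\|^2+4u^{ij}P_{il}X^l_j+4u^{ij}u_{kl}X^k_iX^l_j,$$

and the last term is $O(\Lambda\Theta)$. Hence

$$Lw=\|Q\|^2+O\big(\Lambda(\Lambda+\Theta)\big).$$

Next, $w_i=Q_{il}X^l$. Rotate coordinates so that $D^2u=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ at the point considered. The Cauchy–Schwarz inequality gives

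$$u^{ij}w_iw_j=\sum_i\frac1{\lambda_i}\Big(\sum_lQ_{il}X^l\Big)^2\le\Big(\sum_{i,l}\frac{Q_{il}^2}{\lambda_i\lambda_l}\Big)\Big(\sum_l\lambda_l(X^l)^2\Big)=\|Q\|^2\,w .$$

Since $L\log w=Lw/w-u^{ij}w_iw_j/w^2$, the lemma follows. ∎

We now let the coordinate fields compete with *twice* their tangential projections. The coordinate fields make the maximum comparable to $\Delta u$. The factor two forces a large boundary maximum to occur for a tangential field.

**Proposition 5.** *We have $cI\le D^2u\le CI$ on $\overline\Omega\times[0,T]$.*

*Proof.* By Lemma 1 it suffices to bound $\Lambda$. On $\partial\Omega$ define the tangential fields

$$Y_k=2\Big(e_k-\frac{e_k\cdot\nu}{\beta\cdot\nu}\,\beta\Big),\qquad k=1,\dots,n,$$

and extend them smoothly to $\overline\Omega$. By Lemma 2, for each $k$ (no summation),

$$u_{Y_kY_k}\ge4u_{kk}-C\quad\text{on }\partial\Omega.\tag{4}$$

Let $\alpha>0$ be a constant to be chosen. Maximize

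$$e^{\alpha\Phi}\,u_{XX}\qquad\text{over }(x,t)\in\overline\Omega\times[0,T]\ \text{ and }\ X\in\{e_1,\dots,e_n,Y_1,\dots,Y_n\}.$$

Let the maximum be attained at $(x_0,t_0)$ by the field $X$, and put $w=u_{XX}$. Since $e_1,\dots,e_n$ are among the competitors,

$$\Lambda/n\le w\le C\Lambda\qquad\text{at }(x_0,t_0).\tag{5}$$

For the same reason, $\Lambda\le ne^{2\alpha\sup|\Phi|}\,w(x_0,t_0)$ everywhere. So it suffices to bound $w(x_0,t_0)$ for one value of $\alpha$ that depends only on the data. If $t_0=0$, the bound is immediate. Assume $t_0>0$.

*Case 1: $x_0\in\Omega$.* By Lemmas 3 and 4 and by (5), at $(x_0,t_0)$ we have

$$0\ge L(\log w+\alpha\Phi)\ge(\alpha-C_1)(\Lambda+\Theta)-C\alpha,$$

where $C_1$ is independent of $\alpha$. If $\alpha\ge C_1+1$, this bounds $\Lambda$, and hence $w$.

*Case 2: $x_0\in\partial\Omega$ and $X=e_k$.* Maximality and (4) give $w\ge u_{Y_kY_k}\ge4w-C$. Hence $w\le C$.

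*Case 3: $x_0\in\partial\Omega$ and $X=Y_k$.* The field $X$ is tangent to $\partial\Omega$, and $h$ vanishes on $\partial\Omega$. So on $\partial\Omega$,

$$0=D_X(D_Xh)=u_{ijl}X^iX^j\beta^l+O(\Lambda)=D_\beta w+O(\Lambda).$$

By (5), $D_\beta\log w\ge-C_2$ at $(x_0,t_0)$, where $C_2$ is independent of $\alpha$. Since $\beta$ points inward,

$$0\ge D_\beta(\log w+\alpha\Phi)\ge\alpha-C_2 .$$

Choose $\alpha=1+\max(C_1,C_2)$. Then Case 3 cannot occur, and in the other cases $w(x_0,t_0)\le C$. ∎

**Remark** (not needed for the proof). For $n\ge3$, Hessian estimates can fail for general oblique problems [15]. This is consistent with Proposition 5.

On a small ball centred at the origin, Pogorelov's function $U=(1+x_n^2)|x'|^{2-2/n}$ is convex and has smooth positive Hessian determinant, but it is not $C^2$. It is annihilated by the field

$$\Big(\frac{n\,x_n^2}{(n-1)(1+x_n^2)}\,x',\ -x_n\Big),$$

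which is oblique near the two poles. Since $U$ is smooth near every other boundary point, it satisfies a smooth oblique boundary condition. At both poles this condition reads $\partial_nu=0$, which no strictly convex function can satisfy. The existence of $u_0$ thus excludes the example.

## 5. Proof of the theorem

### Short-time existence

This is the usual inverse function argument. We include it to show that $D_\beta u_0=\varphi$ is the only compatibility condition needed. Put

$$N(z)=z_t-\log\det D^2(u_0+z)+g\big(x,D(u_0+z)\big).$$

By (P2), there is $z_0\in E^{1/2}$ with $(\partial_t-\Delta)z_0=-N(0)$. Take $T$ so small that $u_0+z_0$ is strictly convex for $t\in[0,T]$. Then $q=N(z_0)$ lies in $H^{1/2}$ and vanishes at $t=0$.

Near $z_0$, the map $N:E^{1/4}\to H^{1/4}$ is $C^1$, and its derivative is invertible by (P2). Its image therefore contains a neighbourhood of $q$. The functions $q_\tau(x,t)=q(x,\max(t-\tau,0))$ are bounded in $H^{1/2}$ and converge uniformly to $q$ as $\tau\downarrow0$. Hence they converge in $H^{1/4}$. For small $\tau$ we thus find $z$ near $z_0$ with $N(z)=q_\tau$, and $u_0+z$ is a solution on $[0,\tau]$.

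The difference of two solutions satisfies a linear equation $\mathcal Pz=0$ with $D_\beta z=0$. By (P1), solutions are unique.

### Long-time existence

Let $[0,T_*)$ be the maximal interval of existence, and fix $0<\tau<\min(1,T_*)$. For $t_1\in[\tau,T_*)$, apply (P3) to $u-u(o,t_1)$ on the interval $[t_1-\tau,t_1]$. By Lemma 1 and Proposition 5, its hypotheses hold with $K$ independent of $t_1$. So every derivative of $u$ of positive order is bounded on $\overline\Omega\times[\tau,T_*)$.

If $T_*$ were finite, $u(\cdot,t)$ would converge smoothly as $t\to T_*$ to a strictly convex function satisfying the boundary condition. Restarting the flow from this function would extend the solution. Hence $T_*=\infty$, which proves (a).

### Convergence

We show that the oscillation of $v=u_t$ decays geometrically. This is a familiar strategy, used by Cao [1] for the Kähler–Ricci flow and in [10] for optimal transport.

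We have $Lv=0$ and $D_\beta v=0$. For $t\ge1$ the operator $L$ is uniformly parabolic, and its coefficients are bounded in every $C^k$. By (P1), $M(t)=\max v(\cdot,t)$ is nonincreasing and $m(t)=\min v(\cdot,t)$ is nondecreasing. Put $\omega=M-m$. We claim that there is $\theta\in(0,1)$ with

$$\omega(t+2)\le\theta\,\omega(t)\qquad\text{for all }t\ge1.\tag{6}$$

Otherwise there are $t_j\ge1$ with $\omega(t_j)>0$ and $\omega(t_j+2)/\omega(t_j)\to1$. The functions

$$v^{(j)}(x,t)=\frac{v(x,t_j+t)-m(t_j)}{\omega(t_j)},\qquad 0\le t\le2,$$

take values in $[0,1]$. By (P2) and the Arzelà–Ascoli theorem, a subsequence converges smoothly on $\overline\Omega\times[1,2]$, together with the time-shifted coefficients of $L$. The limit $z$ solves a uniformly parabolic equation $\mathcal Pz=0$ with $D_\beta z=0$. It satisfies $0\le z\le1$ and takes both values $0$ and $1$ at time $2$. This contradicts (P1), so (6) holds.

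By (6), $M$ and $m$ have a common limit $s$, and $|v-s|\le\omega\le Ce^{-\delta t}$ for some $\delta>0$. Applying (P2) to $v-s$ gives

$$\|v(\cdot,t)-s\|_{C^k(\overline\Omega)}\le C_ke^{-\delta t}\qquad(t\ge1).$$

Since $\partial_t(u-st)=v-s$, integration in time shows that $u-st$ converges in every $C^k(\overline\Omega)$, at the same rate, to a function $u_\infty$. This limit is strictly convex by Proposition 5, which proves (b). Passing to the limit in (1) gives (2).

Finally, let $(\tilde s,\tilde u)$ be another smooth strictly convex solution of (2). Then $z=u_\infty-\tilde u+(s-\tilde s)t$ is a difference of two solutions of the flow, so it satisfies a linear equation $\mathcal Pz=0$ with $D_\beta z=0$. By (P1), $z$ is bounded for all time, so $s=\tilde s$. Then $z$ is independent of $t$, so it attains its maximum at a positive time and is constant by (P1). This proves (c). ∎
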